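\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\CS}{\mathrm{CS}}
\newcommand{\ov}{\overline{v}}
\newcommand{\oF}{\overline{F}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1:}}
\newcommand{\step}[1]{\medskip\noindent\underline{Step #1:}}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[Buyer-Optimal Learning and Robustness without Symmetry]{Buyer-Optimal Learning and Informational Robustness without Symmetry: Tight Bounds for Pure Bundling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A monopolist sells several goods to a buyer who learns about his values from a signal. For exchangeable priors, Deb and Roesler showed that efficient pure bundling is buyer-optimal and that random pure bundling is robustly optimal. We extend both results, with tight error terms, to every bounded prior over valuations with weak free disposal. An explicit signal always makes efficient pure bundling optimal for the seller, and it gives the buyer his maximal surplus up to a fraction $\delta=0.2435\ldots$ of the gains from trade. The same fraction bounds the seller's loss from random pure bundling. In both problems $\delta$ is best possible. With $n$ additive goods, the worst-case ratio of the optimal revenue guarantee to that of random pure bundling is $\Theta(2^n)$, and it is exactly $3$ for two goods. The number of goods can be replaced by a rank of the prior, which equals one under exchangeability.
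\end{abstract}

\maketitle

\section{Introduction}

How much of the case for pure bundling under buyer learning is owed to symmetry? Deb and Roesler \cite{DR21} study a buyer whose type is exchangeable across goods and whose value for a bundle is proportional to the sum of its coordinates. They prove that a signal which maximizes consumer surplus leads the seller to offer only the grand bundle, at a price the buyer always accepts. They also prove that a random price for the grand bundle maximizes the seller's worst-case profit over all signals. In both problems the profit is the number $\pi$ that solves the one-good problem for the grand bundle. Their argument places all posterior estimates on one ray, and they leave asymmetric priors as an open problem.

We drop the symmetry, the functional form and the assumption of a density. The buyer's type is any bounded random valuation for which no bundle is worth more than the grand bundle.

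We begin with the \textit{buyer-optimal outcome}. For every prior we construct a signal under which it is optimal, among all mechanisms, to sell the grand bundle with probability one. The price $P$ has a closed form that involves only the distribution of the grand bundle value. If $\mu$ denotes the gains from trade, maximal consumer surplus lies between $\mu-P$ and $\mu-\pi$, and $P-\pi\le\delta\mu$ with $\delta=0.2435\ldots$ (Theorem \ref{thm:buyer}). Neither end of the interval can be improved for any distribution of the grand bundle value. Nor can the error term be removed by a better choice of signal. For some additive priors, every outcome that is efficient, and every outcome that uses pure bundling, falls short of the buyer's optimum by almost $\delta\mu$ (Theorem \ref{thm:tight}).

We then turn to the \textit{informationally robust mechanism}. Here too, bundling loses at most $\delta\mu$, and the constant is tight. Since a revenue guarantee can be much smaller than $\mu$, we also bound the loss as a ratio. Let $d$ be the dimension of the span of the buyer's expected valuations given the grand bundle value. The worst ratio of the optimal guarantee to that of random pure bundling is $1$ for $d=1$, is $3$ for $d=2$, and has order exactly $2^d$ in general (Theorem \ref{thm:robust}). For comparison, when the buyer's information is known, the ratio of optimal revenue to bundling revenue is unbounded with two additive goods \cite{HN}.

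The idea behind the signal is simple. Rescale the grand bundle value monotonically so that it is distributed as a sum of two independent exponential variables, and show the buyer one of the two summands. His estimates need not lie on a ray. His vector of virtual values, however, is an average of true valuations. It therefore inherits free disposal, and the seller gains nothing by withholding a good.

\subsection*{Related Literature}

The one-good problems were solved by Roesler and Szentes \cite{RS} and Du \cite{Du}, and Lemma \ref{lem:one} restates their results. The published version \cite{DR24} of \cite{DR21} also shows that it is robustly optimal to bundle goods that can be permuted without changing the prior. Che and Zhong \cite{CZ} extend the robust optimality of pure bundling to stochastically comonotonic priors. These priors, like the exchangeable ones, have $d=1$. That case of our theorems is thus essentially known, and our contribution concerns $d\ge2$. Pernoud and Yang \cite{PY} study a different problem, in which the buyer chooses what to learn in equilibrium.

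Exponentially distributed signals, the associated virtual values, and the first-order bound on revenue guarantees that we use in Section \ref{sec:lower} come from Brooks and Du \cite{BD21,BD24}. In the common-value auction of \cite{BD21}, the bidders have independent exponential signals whose sum determines the expected value. Our signal resembles the information of one of two such bidders. The programs in \cite{BD24} characterize robust mechanisms in general environments, whereas our aim is an explicit comparison with bundling.

Our lower bound on the ratio follows Hart and Nisan \cite{HN} in placing a sequence of directions at rapidly increasing scales. The upper bound uses concavification \cite{KG} and a geometric lemma on nested convex sets. The proof of that lemma borrows the separation of wide and thin directions from convex body chasing \cite{ABCGL,BBEKU}, and the use of bases of maximal determinant from \cite{AK}.

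\section{The Model}

A seller has one unit of each good in $N=\{1,\dots,n\}$ and no costs. There is one buyer. Both are risk neutral and have quasilinear preferences.

\head{Types} A type is a vector $v=(v_b)_{b\subseteq N}$ of bundle values in the convex cone
\[
V=\{v:\ v_\emptyset=0\text{ and }0\le v_b\le v_N\text{ for all }b\}.
\]
The prior is any distribution on $V$ with bounded support. It is \textit{additive} if $v_b=\sum_{i\in b}\theta_i$ for a random vector $\theta\ge0$. We write $\ov=v_N$ for the grand bundle value, $\oF$ for its distribution, and $\mu=\E[\ov]$. We assume $\mu>0$.

\head{Signals} A signal is a random variable jointly distributed with $v$. The buyer observes it privately and forms the \textit{estimate} $s=\E[v\mid\text{signal}]$. We write $\overline s=s_N$.

\head{Mechanisms} A mechanism is a menu of pairs $(q,t)$, where $q$ is a probability vector over bundles and $t$ is a payment. For each $s$ in the closed convex hull of the support of the prior, we require that $U(s)=\max_{(q,t)}(s\cdot q-t)$ exists and is nonnegative. A best response selects maximizers. \textit{Pure bundling} offers $N$ at a posted price. \textit{Random pure bundling} offers only lotteries between $N$ and $\emptyset$. A random posted price is identified with the menu in which the buyer chooses the highest price he will accept.

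\head{Outcomes} An outcome consists of a signal, together with a mechanism and a best response that maximize profit given that signal. Its consumer surplus is $\E[U(s)]$. Its deadweight loss is $\mu$ minus profit minus consumer surplus, and it is \textit{efficient} if this loss is zero. We write $\CS^*$ for the supremum of consumer surplus over outcomes. An outcome that attains $\CS^*$ is \textit{buyer-optimal}.

\head{Revenue Guarantees} The guarantee of a mechanism is the infimum of its profit over signals and best responses. We write $\Pi^*$ for the supremum of all guarantees. The profit in any outcome is at least $\Pi^*$, so
\begin{equation}\label{eq:weak}
\CS^*\le\mu-\Pi^*.
\end{equation}

\head{Rank} The rank $d$ of the prior is the dimension of the smallest linear subspace that contains $\E[v\mid\ov]$ almost surely.

\subsection{Discussion of the model}

In \cite{DR21}, values take the form $v_b=\kappa_b\sum_{i\in b}\theta_i$ with $\kappa_N=1$. For such values $d\le n$, whatever the distribution of $\theta$. If the goods fall into $k$ classes and the distribution of $\theta$ is invariant under permutations within each class, then $d\le k$. In particular, the exchangeable model of \cite{DR21} has $d=1$. Our model also covers valuations such as unit demand, and it allows uncertainty about which goods are complements.

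\section{The buyer-optimal outcome}

Our results are stated in terms of two prices. Each depends only on $\oF$.

\head{The Lower Price} For a bounded random variable $W\ge0$ with quantile function $Q_W$, let
\[
\pi(W)=\sup_{0<u<1}\frac{\int_0^uQ_W(r)\,dr}{-\log(1-u)}.
\]
This functional is monotone and positively homogeneous in $W$. We write $\pi=\pi(\ov)$.

\head{The Upper Price} Let $\psi:[0,1]\to[0,1]$ be the inverse of the increasing function $x\mapsto x(1-\log x)$, and let
\[
P=\int_0^\infty\psi\bigl(1-\oF(r)\bigr)\,dr.
\]

\head{The Constant} Let
\[
\delta=\max_{z\ge1}\frac{\log z+1/z-1}{z-\log z}=0.2435\ldots
\]
The maximizer is the root $z=4.106\ldots$ of $(z+1)\log z=2z-1$, and $\delta$ is its reciprocal.

\begin{theorem}\label{thm:buyer}
Take any prior. Let $p^*=\pi$ if $d=1$, and let $p^*=P$ otherwise. There is an outcome with the following properties.
\begin{enumerate}
\item \emph{Mechanism:} The seller uses pure bundling at price $p^*$.
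\item \emph{Signal:} The buyer observes one real number, whose distribution depends on $v$ only through $\ov$. If $d=1$, his estimates lie on a ray.
\item \emph{Efficiency:} The grand bundle is sold with probability one.
\item \emph{Consumer Surplus:} The buyer's surplus $\mu-p^*$ is within $\delta\mu$ of $\CS^*$, and equals $\CS^*$ if $d=1$.
\end{enumerate}
Moreover, every prior satisfies
\begin{equation}\label{eq:main}
\pi\le\Pi^*\le\mu-\CS^*\le P\le\pi+\delta\mu.
\end{equation}
\end{theorem}

The case $d=1$ contains Theorem 1 of \cite{DR21}. In that case every buyer-optimal outcome is efficient and minimizes profit. This conclusion extends as follows.

\begin{corollary}\label{cor:eff}
In any buyer-optimal outcome, the deadweight loss and the excess of profit over its infimum across outcomes add up to at most $p^*-\pi$. In particular, more than $75.6\%$ of the gains from trade are realized.
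\end{corollary}

Indeed, profit and deadweight loss add up to $\mu-\CS^*\le p^*$, and no outcome has profit below $\pi$.

There is also a natural class of asymmetric priors, of arbitrarily large rank, for which bundling at price $P$ is exactly buyer-optimal.

\medskip\noindent\textbf{Example.} The buyer will need the first $J$ goods, where $J$ is unknown. Values are additive with $\theta_i=w_i\mathbf 1\{J\ge i\}$ for known weights $w_i>0$. Then $P=\sum_iw_i\psi(\Pr(J\ge i))$. For any event $A$,
\begin{equation}\label{eq:binary}
\pi(\mathbf 1_A)\ge\psi(\Pr(A)).
\end{equation}
To see this, take $u=1-\psi(\Pr(A))$ in the definition of $\pi$, or let $u\to0$ if $\Pr(A)=1$. By Lemma \ref{lem:one}(i) below, selling the goods separately at random prices guarantees profit arbitrarily close to $P$. So \eqref{eq:main} gives $\Pi^*=P$ and $\CS^*=\mu-P$. This can differ from the one-good answer. If $w_1=w_2=1$ and $J$ is uniform on $\{1,2\}$, then $\pi=1$ and $P\approx1.187$.

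\subsection{Proof of Theorem \ref{thm:buyer}}

Throughout, ``exponential'' means exponentially distributed with mean one. We first record the one-good results of \cite{RS,Du}. The appendix gives a short proof that allows for atoms.

\begin{lemma}\label{lem:one}
Let $W\ge0$ be bounded with positive mean.
\begin{enumerate}
\item[(i)] For a good worth $W$, random posted prices provide guarantees arbitrarily close to $\pi(W)$. If $W$ is atomless, one of them guarantees $\pi(W)$.
\item[(ii)] There are $\beta\ge\pi(W)$ and an exponential signal $X$ such that $\E[W\mid X]=\min\{\pi(W)e^X,\beta\}$.
\end{enumerate}
\end{lemma}

Whenever we apply (ii) to $W=\ov$, we take $X$ independent of $v$ given $\ov$. The next lemma is our test for the optimality of bundling. The function $m$ in it is the vector of virtual values.

\begin{lemma}\label{lem:virtual}
Suppose the buyer observes an exponential signal $X$, and his estimate at $X=x$ is
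\[
s(x)=\int_x^\infty m(y)e^{x-y}\,dy,
\]
where $m:[0,\infty)\to V$ is bounded and measurable and $m_N$ is nondecreasing. Then pure bundling at price $\overline s(0)$ sells with probability one and is optimal for the seller.
\end{lemma}

\begin{proof}
Since $\overline s(x)=\int_0^\infty m_N(x+y)e^{-y}dy$ is nondecreasing, the buyer is always willing to pay $\overline s(0)$.

Now take any mechanism and best response. Let $q(x)$ and $t(x)$ be the expected allocation and payment at $x$, and let $u(x)=U(s(x))$. Both $s$ and $u$ are bounded and Lipschitz, and $s'=s-m$ almost everywhere. The function $y\mapsto u(y)-s(y)\cdot q(x)$ is minimized at $y=x$, so $u'=s'\cdot q$ almost everywhere. Thus $t=s\cdot q-u=m\cdot q+u'-u$, and profit equals
\[
\int_0^\infty m(x)\cdot q(x)e^{-x}dx-u(0)\le\int_0^\infty m_N(x)e^{-x}dx=\overline s(0).
\]
The inequality uses $m(x)\in V$ and $u(0)\ge0$.
\end{proof}

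\begin{proof}[Proof of Theorem \ref{thm:buyer}]
Write $Q=Q_{\ov}$. We proceed in three steps.

\step1 For every prior there is an efficient pure bundling outcome at price $P$.

Let $\Gamma(y)=1-(1+y)e^{-y}$ be the distribution function with density $ye^{-y}$. Randomizing at the atoms of $\oF$, construct from $\ov$ a variable $Y$ with distribution $\Gamma$ such that $\ov=Q(\Gamma(Y))$. Given $(v,Y)$, draw $X$ uniformly from $[0,Y]$, and show the buyer $X$.

The pair $(X,Y)$ has density $e^{-y}$ on $\{0<x<y\}$. So $X$ is exponential, and given $X=x$ the variable $Y$ has density $e^{x-y}$ on $(x,\infty)$. The estimate therefore has the form in Lemma \ref{lem:virtual}, with $m(y)=\E[v\mid Y=y]\in V$ and $m_N(y)=Q(\Gamma(y))$. It remains to compute the price. For each $r$, define $y_r\in[0,\infty]$ by $\Gamma(y_r)=\oF(r)$. Then $e^{-y_r}=\psi(1-\oF(r))$, and
\begin{equation}\label{eq:P}
\overline s(0)=\int_0^\infty Q(\Gamma(y))e^{-y}dy=\int_0^\infty\int_{y_r}^\infty e^{-y}\,dy\,dr=P.
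\end{equation}
Hence $\CS^*\ge\mu-P$. Lemma \ref{lem:one}(i) gives $\Pi^*\ge\pi$. With \eqref{eq:weak}, this proves the first three inequalities in \eqref{eq:main}.

\step2 If $d=1$, there is an efficient pure bundling outcome at price $\pi$.

In this case $\E[v\mid\ov]=\ov\,\xi$ for some $\xi\in V$ with $\xi_N=1$. The signal of Lemma \ref{lem:one}(ii) yields the estimate $\min\{\pi e^x,\beta\}\xi$. Apply Lemma \ref{lem:virtual} with $m(y)=\beta\xi\,\mathbf 1\{y\ge\log(\beta/\pi)\}$. Since $\CS^*\le\mu-\pi$, this outcome is buyer-optimal.

\step3 $P-\pi\le\delta\mu$.

Let $H(u)=\min\{\pi/(1-u),\beta\}$ be the quantile function of the truncated Pareto estimate in Lemma \ref{lem:one}(ii). Then $\int_0^uQ\le\int_0^uH$ for all $u$, with equality at $u=1$. By \eqref{eq:P}, $P=\int_0^1Q(u)/\Gamma^{-1}(u)\,du$. The weight $1/\Gamma^{-1}$ is positive and decreasing, so replacing $Q$ by $H$ can only raise this integral. Therefore
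\[
P\le\pi+\int_\pi^\beta\psi(\pi/r)\,dr.
\]
Define $z\ge1$ by $\beta/\pi=e^{z-1}/z$. Substituting $r=\pi e^y/(1+y)$, for which $\psi(\pi/r)=e^{-y}$, we obtain
\begin{equation}\label{eq:frontier}
P\le\pi+\pi\int_0^{z-1}\frac{y\,dy}{(1+y)^2}=\pi\Bigl(\log z+\frac1z\Bigr).
\end{equation}
Also $\mu=\int_0^1H=\pi(1+\log(\beta/\pi))=\pi(z-\log z)$. The claim follows from the definition of $\delta$.
\end{proof}

\subsection{Tightness}

If $\oF$ is itself truncated Pareto, then \eqref{eq:frontier} is an equality. So there is a distribution $\oF$, with support bounded away from zero, for which $P-\pi=\delta\mu$. The next result, proved in the appendix, shows that the whole gap $P-\pi$ can be realized.

\begin{theorem}\label{thm:tight}
Fix a grand bundle distribution $\oF$ and $\eta>0$.
\begin{enumerate}
\item[(i)] Some additive prior with this $\oF$ has $\Pi^*\ge P-\eta$, and hence $\CS^*\le\mu-P+\eta$.
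\item[(ii)] Suppose the support of $\oF$ is bounded away from zero. Then some additive prior with this $\oF$ has $\CS^*\ge\mu-\pi-\eta$, while every outcome that is efficient or uses pure bundling has consumer surplus at most $\mu-P+\eta$.
\end{enumerate}
In particular, $\delta$ cannot be lowered in Theorem \ref{thm:buyer}(4), even if one keeps only property (1) or only property (3).
\end{theorem}

Every $\oF$ also arises from a prior of rank one, namely $\theta_i=\ov/n$. Thus $\mu-\pi$ and $\mu-P$ are exactly the supremum and infimum of $\CS^*$ given $\oF$. Symmetry is the best case for the buyer, and the nested demands of the Example are the worst.

For (ii), we attach tiny goods with nested demands to one large good. They hardly affect what the buyer can obtain. But the seller will unbundle them unless the bundle price is close to $P$.

\section{The optimal informationally robust mechanism}

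The supremum of the guarantees of random pure bundling is $\pi$. It is at least $\pi$ by Lemma \ref{lem:one}(i), and at most $\pi$ by Step 2 above, applied to the grand bundle as a single good. We now compare it with $\Pi^*$.

\head{Worst-Case Ratio} Let $c_d$ be the supremum of $\Pi^*/\pi$ over all priors of rank at most $d$, with any number of goods.

\begin{theorem}\label{thm:robust}
Random pure bundling has the following guarantees.
\begin{enumerate}
\item \emph{Difference:} Every prior satisfies $\Pi^*-\pi\le\delta\mu$, and $\delta$ is best possible.
\item \emph{Ratio:} We have $c_1=1$ and $c_2=3$. There is an absolute constant $C$ such that
\[
2^d-1\le c_d\le C\,2^d\qquad\text{for all }d.
\]
The lower bound is approached by additive priors on $d$ goods.
\end{enumerate}
\end{theorem}

Together with Lemma \ref{lem:one}(i), the equality $c_1=1$ contains Theorem 3 of \cite{DR21}. The equality $c_2=3$ covers any two additive goods. It also covers any number of additive goods that fall into two symmetric classes.

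Part (1) follows from \eqref{eq:main} and Theorem \ref{thm:tight}(i). We prove the two bounds in part (2) in turn.

\subsection{Proof of the upper bound}

We need to choose a central point in each of a sequence of nested sets without moving far. The following lemma, proved in the appendix, does this. Let $\gamma_1=1$, $\gamma_2=3$, and $\gamma_d=C2^d$ for $d\ge3$.

\begin{lemma}\label{lem:geometry}
For a suitable absolute constant $C$ the following holds. Let $K_1\supseteq\dots\supseteq K_m$ be nonempty polytopes in a finite-dimensional normed space, where $K_1$ has dimension at most $d-1$ and diameter at most $1$. Then there are $M\ge1$ and points $R_1,\dots,R_m$ such that
\[
R_k-K_k\subseteq(M-1)K_k\ \text{ for all }k,\qquad M+\sum_{k<m}\|R_k-R_{k+1}\|\le\gamma_d.
\]
\end{lemma}

Take a prior of rank at most $d$, a mechanism with guarantee $g>0$, and $\eta>0$. We show that $g\le(1+\eta)\gamma_d\pi$.

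\step1 A finite signal.

Partition $[\pi,\beta]$ into finitely many intervals whose endpoints have ratio at most $1+\eta$. With $X$ as in Lemma \ref{lem:one}(ii), reveal the interval that contains $\min\{\pi e^X,\beta\}$. Let $z_i$ be the resulting estimates, $\overline z_i\ge\pi$ their grand bundle coordinates, and $f_i>0$ their probabilities. The $z_i$ lie in a subspace of dimension at most $d$. For every $r>0$,
\begin{equation}\label{eq:tail}
\sum_{i:\ \overline z_i\ge r}f_i\le\Pr\bigl((1+\eta)\pi e^X\ge r\bigr)\le\frac{(1+\eta)\pi}{r}.
\end{equation}

\step2 Convex sets of estimates that pay a lot.

Fix a best response $(q(s),t(s))$. For a belief $\alpha$ over the indices $i$, consider the bounded function $\alpha\mapsto t(\sum_i\alpha_iz_i)$. Every finite splitting of $f$ into beliefs is induced by a garbling of the signal in Step 1. So the convex envelope of this function is at least $g$ at $f$. As $f$ is in the relative interior of the simplex, the envelope has a supporting hyperplane there. That is, there are numbers $\lambda_i$ with
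\begin{equation}\label{eq:support}
\sum_if_i\lambda_i\ge g,\qquad t\Bigl(\sum_i\alpha_iz_i\Bigr)\ge\sum_i\alpha_i\lambda_i\quad\text{for all }\alpha.
\end{equation}
Discard the indices with $\lambda_i\le0$, and label the others so that $0=\lambda_0<\lambda_1\le\dots\le\lambda_m$. Let $\rho_k=\min_{i\ge k}\overline z_i$, which is nondecreasing in $k$. By \eqref{eq:tail},
\begin{equation}\label{eq:g}
g\le\sum_k(\lambda_k-\lambda_{k-1})\sum_{i\ge k}f_i\le(1+\eta)\pi\sum_k\frac{\lambda_k-\lambda_{k-1}}{\rho_k}.
\end{equation}

\step3 The last sum is at most $\gamma_d$.

Let $K_k=\conv\{z_i/\overline z_i:i\ge k\}$. Points of $K_1$ have all coordinates in $[0,1]$ and grand bundle coordinate $1$. So Lemma \ref{lem:geometry} applies with the supremum norm. If $i\ge k$ attains $\rho_k$, then $R_k\in z_i/\rho_k+(M-1)K_k$. We may therefore write
\[
R_k=w_ks_k,\qquad w_k\ge1/\rho_k,\qquad s_k\in\conv\{z_i:i\ge k\}.
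\]
By \eqref{eq:support}, $t(s_k)\ge\lambda_k$.

Let $\tau_0=0$ and $\tau_k=\max_{j\le k}t(s_j)\ge\lambda_k$. Let $k_1<\dots<k_L$ be the indices at which $\tau$ strictly increases. Put $q^l=q(s_{k_l})$ and $q^0=0$. Incentive compatibility, or individual rationality when $l=1$, gives
\[
0<\tau_{k_l}-\tau_{k_l-1}\le s_{k_l}\cdot(q^l-q^{l-1}).
\]
Since $1/\rho_k$ is nonincreasing, summation by parts yields
\begin{align*}
\sum_k\frac{\lambda_k-\lambda_{k-1}}{\rho_k}
&\le\sum_k\frac{\tau_k-\tau_{k-1}}{\rho_k}
\le\sum_{l}R_{k_l}\cdot(q^l-q^{l-1})\\
&=\sum_{l<L}(R_{k_l}-R_{k_{l+1}})\cdot q^l+R_{k_L}\cdot q^L
\le\sum_{k<m}\|R_k-R_{k+1}\|+M.
\end{align*}
The last inequality holds because each $q^l$ with $l\ge1$ is a probability vector and $R_{k_L}\in MK_1$. With \eqref{eq:g}, this proves $c_d\le\gamma_d$. \qed

\subsection{Proof of the lower bound}\label{sec:lower}

A \textit{system} in $\R^n$ is a finite sequence of pairs $(a_k,u_k)$, $k=1,\dots,m$, with three properties. Each $u_k$ lies in the unit simplex, each partial sum $a_1+\dots+a_k$ lies in $[0,1]^n$, and
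\[
a_j\cdot u_k>0\qquad\text{whenever }j\le k.
\]
Its \textit{value} is $\sum_ka_k\cdot u_k$. The $a_k$ will be changes in the allocation, and the $u_k$ will be directions of types.

\step1 There are systems in $\R^n$ whose values approach or exceed $2^n-1$.

For $n=1$ take $a_1=u_1=1$. Given a system in $\R^n$ of value $T$, we build one in $\R^{n+1}$ of value nearly $2T+1$. Fix a small $\sigma>0$ and let $g_k=a_k\cdot u_k$. Choose $\varepsilon_k\in(0,1]$ decreasing so fast that $g_j\varepsilon_k/\varepsilon_j\le a_j\cdot u_k$ for all $j\le k$. Define vectors $u_k^\pm,a_k^\pm\in\R^{n+1}$ by
\[
u_k^\pm=\bigl(u_k,\ \sigma(1\pm\varepsilon_k)\bigr),\qquad
a_k^\pm=\tfrac12(a_k,0)\pm\frac{(1-\sigma)g_k}{2\varepsilon_k}\Bigl(-1,\dots,-1,\frac1\sigma\Bigr).
\]
For signs $\iota,\iota'\in\{+1,-1\}$,
\[
a_j^{\iota}\cdot u_k^{\iota'}=\tfrac12a_j\cdot u_k+\iota\iota'\,\frac{(1-\sigma)g_j\varepsilon_k}{2\varepsilon_j}.
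\]
This is positive for $j\le k$. It equals $(1-\sigma/2)g_k$ when $j=k$ and the signs agree.

The new system starts with the pair $\bigl((\sigma,\dots,\sigma,1-\sigma),(0,\dots,0,1)\bigr)$. Then, for $k=1,\dots,m$ in turn, it repeats $r$ times the two pairs
\[
\Bigl(\frac{1-2\sigma}{r}a_k^+,\ \frac{u_k^+}{\|u_k^+\|_1}\Bigr),\qquad
\Bigl(\frac{1-2\sigma}{r}a_k^-,\ \frac{u_k^-}{\|u_k^-\|_1}\Bigr).
\]
Because $a_k^++a_k^-=(a_k,0)$, all partial sums are within $O(1/r)$ of $[\sigma,1-\sigma]^{n+1}$. For large $r$ this is therefore a system. Its value is at least
\[
1-\sigma+\frac{(1-2\sigma)(2-\sigma)}{1+2\sigma}\,T,
\]
which tends to $2T+1$ as $\sigma\to0$.

\step2 A system in $\R^n$ of value $T$ yields additive priors on $n$ goods with $\pi\le1$ and $\Pi^*\ge T-B$, where $B>0$ is arbitrarily small.

Choose lengths $L_1\le\dots\le L_m$ such that $a_j\cdot u_k/L_j\ge1/L_k$ for $j<k$, and such that $B=\sum_k2/L_k$ is small. Let $x_k=L_1+\dots+L_k$, with $x_0=0$. Let $I_k=[x_{k-1},x_k)$ for $k\le m$, and $I_{m+1}=[x_m,\infty)$. For an exponential $X$, set $\theta=e^Xu_k$ if $X\in I_k$ with $k\le m$, and $\theta=0$ otherwise. Then $\ov\le e^X$, so $Q_{\ov}(u)\le1/(1-u)$ and $\pi\le1$.

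Put $\alpha_k=a_k/L_k$ for $k\le m$, $\alpha_{m+1}=0$, and $h_k=\sum_{j<k}2e^{x_j}/L_j$. Let $h(x)=h_k$ on $I_k$, so that $\int_0^\infty h(x)e^{-x}dx=B$. The menu has one option for each $x\ge0$. Its vector $q(x)\in[0,1]^n$ of allocation probabilities is continuous, starts at $q(0)=0$, and has slope $\alpha_k$ on $I_k$. Its price is
\[
t(x)=\int_x^\infty h(y)e^{x-y}dy-B.
\]
Option $0$ is the outside option, and all options with $x\ge x_m$ coincide. So the menu is compact and defines a mechanism.

Let $\hat\theta$ be the buyer's estimate of $\theta$ under any signal, and suppose he chooses $x\in I_k$. The right derivative of his utility at $x$ is $\hat\theta\cdot\alpha_k-t(x)-B+h_k$, and it cannot be positive. Hence
\[
t(x)\ge\Lambda(\hat\theta)-B,\qquad\text{where }\Lambda(y)=\min_{1\le j\le m+1}(y\cdot\alpha_j+h_j).
\]
Since $\Lambda$ is concave, the guarantee is at least $\E[\Lambda(\theta)]-B$.

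We claim that $\Lambda(\theta)\ge\theta\cdot\alpha_k$ when $X\in I_k$ and $k\le m$. Each $a_j$ lies in $[-1,1]^n$, so $|\theta\cdot\alpha_j|\le e^X/L_k$ for all $j\ge k$. For $j<k$, the choice of lengths gives $\theta\cdot\alpha_j\ge e^X/L_k$. For $j>k$, we have $h_j\ge2e^X/L_k$, so $\theta\cdot\alpha_j+h_j\ge e^X/L_k$. As every $h_j$ is nonnegative, the claim follows. Since $\Lambda(0)=0$,
\[
\E[\Lambda(\theta)]\ge\sum_{k\le m}\int_{I_k}e^x\,\frac{a_k\cdot u_k}{L_k}\,e^{-x}dx=T.
\]
The two steps give $c_d\ge2^d-1$, which completes the proof of Theorem \ref{thm:robust}. \qed

\section{Concluding remarks}

Symmetry is not needed for buyer learning to make efficient pure bundling optimal for the seller. It matters for the price at which this can be done. Without it, bundling can cost the buyer, or a seller concerned with robustness, up to a fraction $\delta$ of the gains from trade, and never more.

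Three questions remain. First, we have determined the order of $c_d$ but not its value for $d\ge3$. Our constant $C$ is very large, and we conjecture that $c_d=2^d-1$. Second, the priors in Theorem \ref{thm:tight} use many goods, and we do not know the best additive constant for a fixed number of goods. Third, we do not claim that the efficiency bound in Corollary \ref{cor:eff} is tight.

\appendix

\section{Proofs omitted from the text}

\begin{proof}[Proof of Lemma \ref{lem:one}]
Write $Q=Q_W$ and $\pi=\pi(W)$, and note that $0<\pi\le\E[W]$.

(i) Fix $u$ with $a:=\int_0^uQ/(-\log(1-u))>0$, and let $a'=Q(u)$. Since $-\log(1-u)>u$, we have $a'>a$. Draw the price $p$ from the density $1/(p\log(a'/a))$ on $[a,a']$. A buyer with estimate $w$ pays at least $(\min\{w,a'\}-a)/\log(a'/a)$ in expectation. This bound is concave in $w$, so by Jensen's inequality we may replace $w$ by $W$. Using $y\ge1+\log y$,
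\[
\E\min\{W,a'\}=a\Bigl(-\log(1-u)+\frac{(1-u)a'}{a}\Bigr)\ge a\Bigl(1+\log\frac{a'}a\Bigr).
\]
So the guarantee is at least $a$. This proves the first claim, and also the second when the supremum defining $\pi$ is attained. Otherwise the supremum is approached as $u\to0$, so $\pi$ is the essential infimum of $W$. If $W$ is atomless, every estimate then exceeds $\pi$ almost surely, and the price $\pi$ guarantees $\pi$.

(ii) Choose $\beta\ge\pi$ with $\pi(1+\log(\beta/\pi))=\E[W]$, and let $H(u)=\min\{\pi/(1-u),\beta\}$. Then $\int_0^1H=\int_0^1Q$. The inequality $\int_0^uQ\le\int_0^uH$ holds for $u\le1-\pi/\beta$ by the definition of $\pi$. It holds on the remaining interval because it holds at both endpoints, the left side is convex, and the right side is affine. Thus $W$ dominates the distribution with quantile function $H$ in the convex order. By Strassen's theorem \cite{St}, any such distribution is that of a conditional expectation of $W$. Randomizing at the atom $\beta$, we can write this conditional expectation as $\min\{\pi e^X,\beta\}$ for an exponential signal $X$.
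\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tight}]
Take $0<h\le\eta/2$ and an integer $k$ with $\ov\le kh$. Define $\ell_i=h\mathbf 1\{\ov\ge ih\}$ for $i=1,\dots,k$. Then $\sum_i\ell_i\le\ov$, and \eqref{eq:binary} gives
\begin{equation}\label{eq:layers}
\sum_{i=1}^k\pi(\ell_i)\ge\sum_{i=1}^kh\,\psi(\Pr(\ov\ge ih))\ge P-h.
\end{equation}
We label the goods $0,1,\dots,k$.

(i) Let $\theta_i=\ell_i$ for $i\ge1$, and $\theta_0=\ov-\sum_i\ell_i$. Selling the goods separately at random prices gives $\Pi^*\ge P-h$, by Lemma \ref{lem:one}(i) and \eqref{eq:layers}.

(ii) Take $h$ small enough that $\ov\ge h$, so that $\ell_1=h$. Let $\ell_1'=h/k$ and $\ell_i'=\ell_i+h/k$ for $i\ge2$. Then $\sum_i\ell_i'\le\ov$ and $\sum_i\pi(\ell_i')\ge P-2h$. For $\varepsilon\in(0,1)$ define
\[
\theta_i=\varepsilon\ell_i'\quad(i\ge1),\qquad\theta_0=\ov-\sum_{i\ge1}\theta_i\ge(1-\varepsilon)\ov.
\]

\step1 Every efficient or pure bundling outcome has consumer surplus at most $\mu-P+2h$.

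In an efficient outcome the buyer always receives $N$, because all values are strictly positive. The same is true in a pure bundling outcome. Otherwise the seller could also offer good 1 at its known value $\varepsilon h/k$, and sell it to the excluded buyers without losing any other sale. In either case, then, the buyer pays a common price $p$ for $N$, and $\overline s\ge p$ almost surely.

The seller could instead sell the goods separately. Good 0 always sells at the price $(1-\varepsilon)p$, and Lemma \ref{lem:one}(i) applies to the others. Optimality requires $p\ge(1-\varepsilon)p+\varepsilon(P-2h)$, so $p\ge P-2h$.

\step2 For small $\varepsilon$, $\CS^*\ge\mu-\pi-\eta$.

Let $X$ be the signal of Lemma \ref{lem:one}(ii) for $\ov$, and fix a small $\lambda>0$. Let $X'$ equal $X$ with probability $1-\lambda$, and an independent exponential variable otherwise. Then
\[
w(x):=\E[\ov\mid X'=x]=(1-\lambda)\min\{\pi e^x,\beta\}+\lambda\mu
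\]
is nondecreasing, and $w(x)e^{-x}$ is strictly decreasing. Show the buyer $J=\min\{\lfloor X'/\lambda\rfloor,L\}$, where $L$ is an integer such that $w$ is constant beyond $L\lambda$. The numbers $y_j=\E[\ov\mid J=j]$ are nondecreasing. The numbers
\[
r_j:=y_j\Pr(J\ge j)=\frac1{1-e^{-\lambda}}\int_{j\lambda}^{(j+1)\lambda}w(x)e^{-x}dx,\qquad j=0,\dots,L,
\]
are positive and strictly decreasing. None of them depends on $\varepsilon$. Fix $\lambda$ so small that $r_0=y_0<\pi+\eta$.

The signal is finite, so an optimal mechanism exists. Let $t_j$ be the payment at $J=j$ and $a_j$ the probability of receiving good 0. Set $t_{-1}=a_{-1}=r_{L+1}=0$. At $J=j$, a lottery that delivers good 0 with probability $a$ is worth within $\varepsilon y_j$ of $ay_j$. The incentive and participation constraints therefore give $t_j-t_{j-1}\le y_j(a_j-a_{j-1})+2\varepsilon y_j$. Multiply by $\Pr(J\ge j)$ and sum. Since bundling at price $y_0$ earns $y_0$, we find
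\[
y_0\le\text{profit}\le y_0-\sum_{j=0}^L(r_j-r_{j+1})(1-a_j)+2\varepsilon\sum_{j=0}^Lr_j.
\]
As $\varepsilon\to0$, profit tends to $y_0$ and every $a_j$ tends to $1$. Total surplus thus tends to $\mu$, and consumer surplus tends to $\mu-y_0>\mu-\pi-\eta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:geometry}]
For $d=1$ the sets are a single point. Take $M=1$ and let each $R_k$ be that point. For $d=2$ the sets are nested segments. Take $M=2$ and let $R_k$ be the sum of the endpoints of $K_k$. The two endpoints move a total distance of at most $1$.

For the general case, call a sequence $\K=(K_1\supseteq\dots\supseteq K_m)$ of nonempty polytopes a \textit{chain}. Its dimension and its diameter $D(\K)$ are those of $K_1$. For $M\ge1$, let $\ell(M,\K)$ be the infimum of $\sum_t\|R_t-R_{t+1}\|$ over sequences with $R_t-K_t\subseteq(M-1)K_t$ for all $t$. It is $\infty$ if there is no such sequence.

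If $D(\K)=0$ then $\ell(M,\K)=0$, and we discard such chains whenever they arise. The function $\ell$ is nonincreasing in $M$, since we may add a multiple of a fixed point of $K_m$ to every $R_t$. Also $R_t\in MK_t$. So if $\K$ is cut into consecutive pieces $\K^i$, then
\begin{equation}\label{eq:cut}
\ell(M,\K)\le\sum_i\bigl[\ell(M,\K^i)+M\,D(\K^i)\bigr].
\end{equation}

Let $V_j(K)$ be the maximum of $|\det(f_a(x_b))_{a,b\le j}|$ over linear functionals $f_a$ of norm at most $1$ and vectors $x_b\in K-K$. Put $V_0=1$. Then $V_j$ is monotone in $K$, $V_1$ is the diameter, and $V_j\le j!\,V_1^j$.

\step1 Suppose $0<V_j(K_1)\le\rho V_j(K_m)$, and write $D=D(\K)$. Then there is a \textit{residual} chain $\K'$, of dimension at most $\dim\K-j$ and diameter at most $(1+j\rho)D$, such that
\begin{equation}\label{eq:lift}
\ell\bigl((1+j\rho)M,\K\bigr)\le\ell(M,\K')\qquad\text{for all }M\ge1.
\end{equation}
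When $j=1$, its largest set $K_1'$ also satisfies
\begin{equation}\label{eq:vol}
V_{i+1}(K_1)\ge(D/\rho)\,V_i(K_1')\qquad\text{for all }i\ge0.
\end{equation}

Let functionals $f_a$ and vectors $x_b=y_b^+-y_b^-$, with $y_b^\pm\in K_m$, attain $V_j(K_m)$. Define the linear map $Ax=\sum_b\phi_b(x)x_b$ by requiring $f_a(Ax)=f_a(x)$ for all $a$. Let $\K'=(I-A)\K$. The map $I-A$ annihilates the $j$ independent vectors $x_b$, which gives the dimension bound. By Cramer's rule, $|\phi_b|\le\rho$ on $K_1-K_1$, which gives the diameter bound.

Let $e_b=\max_{K_1}\phi_b$ and $z=\sum_b(\rho y_b^-+e_bx_b)$. For $x\in K_1$ we have $0\le e_b-\phi_b(x)\le\rho$, so
\[
z-Ax=\sum_b\bigl(\rho y_b^-+(e_b-\phi_b(x))x_b\bigr)\in j\rho K_m.
\]
Given a sequence $R_t'$ that is admissible for $(M,\K')$, put $R_t=R_t'+Mz$. For each $x\in K_t$ there is $y\in K_t$ with $R_t'=(I-A)x+(M-1)(I-A)y$. Hence
\[
R_t-x=(M-1)y+(z-Ax)+(M-1)(z-Ay)\in(M-1+Mj\rho)K_t.
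\]
This proves \eqref{eq:lift}.

Now let $j=1$. Take functionals and vectors $(I-A)w_b$, with $w_b\in K_1-K_1$, that attain $V_i(K_1')$. Add $f_1$ as a first row and $x_1$ as a first column. Since $f_1\circ(I-A)=0$, the determinant has absolute value $|f_1(x_1)|V_i(K_1')\ge(D/\rho)V_i(K_1')$. Replacing each $(I-A)w_b$ by $w_b$ adds a multiple of the first column and leaves the determinant unchanged. This proves \eqref{eq:vol}.

\step2 We remove $k$ dimensions at a time. For $k\ge3$, define
\begin{gather*}
\varepsilon=k^{-3},\qquad B=6/\varepsilon,\qquad\omega=(2\cdot3^kB^{2k})^{-k},\qquad\nu=1+\log_2(k!/\omega),\\
\alpha_k=\nu+kB^{2k},\qquad\sigma_k=1+(1+2k)\nu.
\end{gather*}
Let $\K$ have dimension at most $r\ge1$ and diameter $D$, and let $k'=\min\{k,r\}$. We claim that there is a finite family of chains $\K'$ of dimension at most $r-k$, empty if $r\le k$, with $\sum D(\K')\le\sigma_kD$ and
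\begin{equation}\label{eq:block}
\ell\bigl((2+\varepsilon)^{k'}M,\K\bigr)\le\alpha_k(2+\varepsilon)^{k'}MD+\sum_{\K'}\ell(M,\K')\qquad\text{for all }M\ge1.
\end{equation}

By scaling, assume $D=1$. Call a set \textit{wide} if $V_k\ge\omega$ and \textit{thin} otherwise. The wide sets come first in the chain, and they occur only if $r\ge k$.

Cut the wide sets into at most $\nu$ pieces, on each of which $V_k$ varies by a factor of at most $2$. Apply Step 1 to each piece with $j=k$ and $\rho=2$. The factor in \eqref{eq:lift} is $1+2k\le(2+\varepsilon)^k$. The pieces have total diameter at most $\nu$, and their residuals have total diameter at most $(1+2k)\nu$.

Treat the thin sets in $k'$ rounds. In each round, cut every current chain greedily into maximal pieces on which the diameter varies by a factor of at most $1+\varepsilon$. Then replace each piece by its residual from Step 1, with $j=1$ and $\rho=1+\varepsilon$. Each round contributes a factor $2+\varepsilon$ in \eqref{eq:lift}.

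If a current chain has diameter $D_0$, its pieces $i=0,1,\dots$ have diameters at most $(1+\varepsilon)^{-i}D_0$. Their residuals have diameters at most three times as large. Moreover $\sum_{i\ge0}\sqrt{3(1+\varepsilon)^{-i}}\le B$. So in round $j$, the square roots of the diameters sum to at most $B^j$, both for the pieces and for the residuals. In particular, the pieces of all rounds have total diameter at most $kB^{2k}$. Repeated use of \eqref{eq:cut} and \eqref{eq:lift} now gives \eqref{eq:block}. The family in it consists of the residuals of the wide pieces and the residuals from the last round. If $r\le k$, these have dimension zero and are discarded.

It remains to bound the total diameter of the residuals from round $k$. Consider one of them, of diameter $D'$, and let $D_1,\dots,D_k$ be the diameters of the pieces from which it descends. Then $D'\le3^kD_j$ for each $j$. By thinness and $k$ applications of \eqref{eq:vol},
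\[
\omega>\prod_{j=1}^k\frac{D_j}2\ge\Bigl(\frac{D'}{2\cdot3^k}\Bigr)^k.
\]
Thus $D'\le B^{-2k}$, and $\sum D'\le B^{-k}\sum\sqrt{D'}\le1$. This proves the claim.

\step3 We apply Step 2 with $k=3,4,5,\dots$ in succession. Define
\[
A_k=\prod_{j\ge k}(1+j^{-3})^j,\qquad\Lambda_k=\sum_{j\ge k}\alpha_j\prod_{i=k}^{j-1}2^{-i}\sigma_i.
\]
The product converges because $\sum j^{-2}<\infty$. The series converges because $\log\alpha_j=O(j\log j)$ and $\sigma_i=O(i^3\log i)$, so that its $j$th term is $2^{-j^2/2+O(j\log j)}$. Note that $\Lambda_k=\alpha_k+2^{-k}\sigma_k\Lambda_{k+1}$.

We show by induction on $r$ that, for all $k\ge3$ and all chains of dimension at most $r$,
\[
\ell(A_k2^r,\K)\le A_k2^r\Lambda_kD(\K).
\]
This is clear for $r=0$. For $r\ge1$, use \eqref{eq:block} with $M=A_{k+1}2^{r-k'}$, for which $(2+\varepsilon)^{k'}M\le A_k2^r$. Apply the induction hypothesis, with $k+1$ in place of $k$, to the chains $\K'$ if there are any. This gives
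\[
\ell(A_k2^r,\K)\le\bigl(\alpha_kA_k2^r+A_{k+1}2^{r-k}\Lambda_{k+1}\sigma_k\bigr)D(\K)\le A_k2^r\Lambda_kD(\K).
\]
Taking $k=3$ and $r=d-1$ proves the lemma with $M=A_32^{d-1}$ and $C=A_3(1+\Lambda_3)$.
\end{proof}

\end{document}
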